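\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Finiteness and Continua of Equilibria\\ in CES Exchange Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

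\begin{document}
\maketitle

\begin{abstract}
We study whether an exchange economy with constant elasticity of substitution (CES) utilities can have infinitely many competitive equilibria. Debreu's theorem excludes this for almost all endowments. We show that the answer for all endowments depends on the arithmetic of the elasticity $\sigma$.

We first prove that the number of equilibria is always finite if $\sigma$ is transcendental or has a Galois conjugate of real part at least $1/2$. For given numbers of goods and consumers, it is always finite for all but finitely many values of $\sigma$. Both results extend to consumers with different elasticities. We then construct, for every rational $\sigma<1/2$, an economy with strictly positive preference weights and endowments that has a circle of equilibria. Thus a rational elasticity admits infinitely many equilibria if and only if it is less than $1/2$.
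\end{abstract}

\section{Introduction}

Walras argued that prices are determined by supply and demand because there are as many market clearing equations as unknowns. In 1970, Debreu \cite{Debreu} proved a precise version of this claim: a smooth exchange economy has finitely many equilibria for almost all endowments. The exceptions cannot be removed for arbitrary preferences. Indeed, Mas-Colell \cite{MasColell} showed that every nonempty compact set of positive normalized prices is the equilibrium set of some economy. Applied models, however, use a few parametric families of preferences, and their endowments are often special, with many zeros or with symmetries. For these families one wants to know whether the exceptions occur at all.

The standard family consists of the utilities with \emph{constant elasticity of substitution} (CES). Their equilibria have been studied in detail; see \cite{TW24} for a survey. If the elasticity $\sigma$ is at least $1$, then goods are gross substitutes and the equilibrium is unique. For $1/2\le\sigma<1$, Codenotti, McCune, Penumatcha and Varadarajan \cite{CMPV} described the equilibria by a convex program. Below $1/2$ there can be several equilibria \cite{Gjerstad,TW17}, and approximating one is PPAD-hard for every rational $\sigma$ in this range \cite{CPY}. Uniqueness then needs restrictions on tastes or endowments, as in \cite{Hilbert,TW24}. Blume and Zame \cite{BZ} and Kubler and Schmedders \cite{KS} brought real algebraic geometry to the subject, and the latter compute all equilibria of small CES economies. Their finiteness theorems, like Debreu's, concern generic economies. To our knowledge, it has remained open whether a CES economy can have infinitely many equilibria. No example was known, and finiteness for all economies was not known for any $\sigma<1/2$.

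In this paper, we answer this question. Our object is the system
\begin{equation}\label{eq:market}
\sum_{h=1}^H \frac{a_{hi}\,p_i^{-\sigma_h}}{\sum_{j} a_{hj}\,p_j^{1-\sigma_h}}\;\sum_{j} e_{hj}p_j\;=\;\sum_{h=1}^H e_{hi},
\qquad i=1,\dots,N,
\end{equation}
for the prices $p_1,\dots,p_N$ of $N$ goods traded by $H$ consumers. In Section~\ref{sec:CES}, we linearize this system and replace the elasticities by complex numbers. The linearization is nondegenerate if their real parts are at least $1/2$ (Proposition~\ref{prop:linear}). In Section~\ref{sec:arcs}, we attach to a curve of equilibria a matrix of linear polynomials over $\Q$, and we prove that its rank drops at the true elasticities (Proposition~\ref{prop:rank}). This step uses the method of Ax \cite{Ax} for the functional Schanuel conjecture. The use of Ax's work for equations with irrational exponents goes back to Zilber \cite{Zilber}; see also \cite{BKW}.

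We deduce our finiteness results in Section~\ref{sec:finite}. If an economy with common elasticity $\sigma$ has infinitely many equilibria, then $\sigma$ is an algebraic number of degree less than $N$, and all its conjugates have real part less than $1/2$ (Corollary~\ref{cor:common}). For fixed $N$ and $H$, only finitely many such $\sigma$ exist (Corollary~\ref{cor:uniform}). Theorems~\ref{thm:finite} and~\ref{thm:uniform} treat different elasticities. None of these results assumes that the weights $a_{hi}$ or the endowments $e_{hi}$ are generic.

Finally, Section~\ref{sec:circles} shows that the exceptions exist. Every fraction $\sigma=a/m<1/2$ admits an economy with $2m+1$ goods and a circle of equilibria (Theorem~\ref{thm:circle}). Together, these results decide the question for each rational and each transcendental elasticity. Some algebraic irrational values remain undecided; see Conjecture~\ref{conj:irrational}.

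\section{CES Economies and Their Linearization}\label{sec:CES}

We begin with the model. There are $N\ge2$ goods and $H\ge1$ consumers. Consumer $h$ has an endowment $e_h\in\R^N_{\ge0}$, weights $a_h\in\R^N_{\ge0}$, an elasticity $\sigma_h>0$, and the utility function
\[
U_h(x)=\Big(\sum_{i:\,a_{hi}>0} a_{hi}^{1/\sigma_h}x_i^{(\sigma_h-1)/\sigma_h}\Big)^{\sigma_h/(\sigma_h-1)}.
\]
For $\sigma_h=1$ this is read as the Cobb--Douglas function $\prod_i x_i^{a_{hi}}$. At prices $p\in\R^N_{>0}$, her wealth is $w_h=\sum_j e_{hj}p_j$, and her demand for good $i$ is the $h$-th summand on the left of \eqref{eq:market}. An \emph{equilibrium} is a solution $p\in\R^N_{>0}$ of \eqref{eq:market}, taken up to scaling. We impose throughout the usual condition that the economy does not split into separate markets.

\begin{assumption}\label{ass:connected}
All vectors $a_h$ and $e_h$ are nonzero. The directed graph on the goods that has an arrow $i\to j$ whenever $e_{hi}>0$ and $a_{hj}>0$ for some $h$ is strongly connected.
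\end{assumption}

For instance, the graph is complete if all weights are positive and every good has an owner.

\begin{remark}
The same equations describe complete asset markets in which investors have constant relative risk aversion $1/\sigma_h$ and different beliefs. The goods are then the states of the world.
\end{remark}

\begin{lemma}\label{lem:arc}
If a CES economy has infinitely many equilibria, then it has a real analytic arc $p(t)$ of equilibria with $p_1(t)=1$ and $p'(0)\neq0$.
\end{lemma}

\begin{proof}
We first show that the equilibria with $\sum_i p_i=1$ form a compact set. Otherwise, a sequence of them converges to a point $p^*$ with a zero coordinate. By Assumption~\ref{ass:connected}, there is an arrow $i\to j$ with $p_i^*>0$ and $p_j^*=0$. The wealth of the corresponding consumer $h$ is bounded away from zero. After passing to a subsequence and changing $j$, we may assume that $j$ is the cheapest good with $a_{hj}>0$. Then
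\[
\sum_l a_{hl}p_l^{1-\sigma_h}\le \max(1,p_j^{1-\sigma_h})\sum_l a_{hl}.
\]
Hence the demand of $h$ for $j$ is at least a positive constant times $\min(p_j^{-\sigma_h},p_j^{-1})$. This tends to infinity, which contradicts \eqref{eq:market}.

An infinite set of equilibria therefore has a nonisolated point. The equations \eqref{eq:market} are real analytic on $\{p\in\R^N_{>0}:p_1=1\}$. The curve selection lemma \cite{Loj} says that a real analytic set contains a nonconstant analytic arc through each nonisolated point. We center this arc at a point where its derivative is nonzero.
\end{proof}

At an equilibrium, we record the shares of spending and of income in two $H\times N$ matrices:
\begin{equation}\label{eq:shares}
X_{hi}=\frac{a_{hi}s_{hi}}{\sum_j a_{hj}s_{hj}},\qquad Y_{hi}=\frac{e_{hi}p_i}{w_h},
\end{equation}
where $s_{hi}=p_i^{1-\sigma_h}$. The rows of $X$ and $Y$ sum to one. Multiplied by $p_i$, equation \eqref{eq:market} reads
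\begin{equation}\label{eq:balance}
\sum_h w_hX_{hi}=\sum_h w_hY_{hi},\qquad i=1,\dots,N.
\end{equation}
The next result concerns the linearization of \eqref{eq:balance}, with the elasticities replaced by complex numbers $\tau_h$. For real $\tau_h$, it is an infinitesimal counterpart of the convexity found in \cite{CMPV}. We will need it over a field of power series, so we state it for an ordered field $K\supseteq\R$. Complex conjugation, real parts and $|u|^2=u\bar u$ have their usual meaning in $K(\ii)$, where $\ii^2=-1$.

\begin{proposition}\label{prop:linear}
Let $w\in K^H_{>0}$, and let $X,Y\in K_{\ge0}^{H\times N}$ have row sums one and satisfy \eqref{eq:balance}. Suppose that $X$ and $Y$ have the zero patterns of matrices $(a_{hi})$ and $(e_{hi})$ as in Assumption~\ref{ass:connected}. Let $\tau\in\C^H$ with $\re\tau_h\ge1/2$ for all $h$. If $u\in K(\ii)^N$ satisfies
\begin{equation}\label{eq:linear}
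\sum_h w_hX_{hi}\Big(\tau_h\big(u_i-(Xu)_h\big)+(Xu)_h-(Yu)_h\Big)=0,\qquad i=1,\dots,N,
\end{equation}
then $u_1=\dots=u_N$.
\end{proposition}

\begin{proof}
Write $\xi=Xu$ and $\zeta=Yu$, and consider the variances
\[
V_h=\sum_i X_{hi}|u_i-\xi_h|^2,\qquad W_h=\sum_i Y_{hi}|u_i-\zeta_h|^2 .
\]
We multiply \eqref{eq:linear} by $2\bar u_i$, sum over $i$, and take real parts. This gives
\[
\sum_h w_h\Big(2\re(\tau_h)V_h+|\xi_h-\zeta_h|^2+|\xi_h|^2-|\zeta_h|^2\Big)=0 .
\]
Multiplying \eqref{eq:balance} by $|u_i|^2$ and summing gives $\sum_h w_h(V_h+|\xi_h|^2)=\sum_h w_h(W_h+|\zeta_h|^2)$. Therefore
\[
\sum_h w_h\Big((2\re\tau_h-1)V_h+W_h+|\xi_h-\zeta_h|^2\Big)=0 .
\]
All terms are nonnegative, so $W_h=0$ and $\xi_h=\zeta_h$ for every $h$. It follows that
\[
u_i=\sum_j X_{hj}u_j\qquad\text{whenever } Y_{hi}>0 .
\]
Thus, if $\re u_i$ is maximal and $i\to j$ is an arrow, then $\re u_j$ is maximal too. By strong connectivity, $\re u$ is constant. The same argument applies to the imaginary part.
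\end{proof}

\begin{example}\label{ex:singular}
The threshold $1/2$ is sharp. Fix $\sigma\in(0,1/2)$ and put $\lambda=\sigma/(1-\sigma)$. Take two consumers with elasticity $\sigma$ and
\[
(a_{hi})=\frac12\begin{pmatrix}1+\lambda&1-\lambda\\1-\lambda&1+\lambda\end{pmatrix},\qquad
(e_{hi})=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
Then $p=(1,1)$ is an equilibrium. For $u=(1,-1)$ we have $Xu=\lambda u$ and $Yu=u$. With $\tau_1=\tau_2=\sigma$, the left side of \eqref{eq:linear} is $(1-\lambda)(\sigma(1+\lambda)-\lambda)u_i=0$. Hence singular equilibria exist for every $\sigma<1/2$, and finiteness in this range cannot come from the inverse function theorem.
\end{example}

\section{Equilibrium Arcs and Logarithmic Forms}\label{sec:arcs}

In this section, we regard the prices $p_i$ and their powers $s_{hi}$ as separate variables. Then \eqref{eq:balance} is a system of rational equations that does not involve the elasticities. These enter only through the differential equations that link $s_{hi}$ to $p_i$. This separation will allow us to compare the true elasticities with complex ones.

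\subsection{Formal Arcs}

Let $k\supseteq\R$ be an ordered field. We order $K=k((t))$ by calling a Laurent series positive if its lowest nonzero coefficient is positive. The derivation $D=d/dt$ of $K$ has kernel $k$.

\begin{definition}\label{def:arc}
An \emph{equilibrium arc} over $k$ with elasticities $\sigma\in k^H$ consists of matrices $(a_{hi}),(e_{hi})\in k_{\ge0}^{H\times N}$ satisfying Assumption~\ref{ass:connected}, and series $p_i,s_{hi}\in k[[t]]$ with positive constant terms, such that
\begin{enumerate}
\item $p_1=1$, and some $p_i$ has a nonzero linear term;
\item $Ds_{hi}/s_{hi}=(1-\sigma_h)\,Dp_i/p_i$ for all $h$ and $i$;
\item the equations \eqref{eq:balance} hold, where $w_h=\sum_je_{hj}p_j$ and $X,Y$ are defined by \eqref{eq:shares}.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:arc}, an economy with infinitely many equilibria yields an equilibrium arc over $\R$. Its series are the Taylor expansions of $p_i(t)$ and $p_i(t)^{1-\sigma_h}$.

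Let $\Omega=\Omega_{K/k}$ be the $K$-vector space of K\"ahler differentials. The derivation $D$ defines a $K$-linear map $\iota:\Omega\to K$ with $\iota(df)=Df$. A \emph{logarithmic form} is a $k$-linear combination of forms $dz/z$ with $z\in K^*$. We use two facts about them, both due to Ax \cite{Ax}.

\begin{lemma}\label{lem:Ax}
\begin{enumerate}
\item[(a)] If forms $dz_1/z_1,\dots,dz_n/z_n$ are linearly independent over $\Q$, then they are linearly independent over $k$.
\item[(b)] If logarithmic forms in $\ker\iota$ are linearly independent over $k$, then they are linearly independent over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we use the following statement from \cite[Proposition 4]{Ros}. If $c_1,\dots,c_r\in k$ are linearly independent over $\Q$ and $\sum_l c_l\,dv_l/v_l=0$ in $\Omega$, then every $v_l$ is algebraic over $k$, and so $dv_l=0$. Now suppose that $\sum_j\gamma_j\,dz_j/z_j=0$ with $\gamma_j\in k$. Write $\gamma_j=\sum_l n_{lj}c_l$ with integers $n_{lj}$ and with $c_l$ linearly independent over $\Q$. The statement, applied to $v_l=\prod_j z_j^{n_{lj}}$, gives $\sum_j n_{lj}\,dz_j/z_j=0$ for each $l$. Hence all $n_{lj}$ vanish.

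For (b), consider the Lie derivative $\mathcal L:\Omega\to\Omega$, given by $\mathcal L(f\,dg)=(Df)\,dg+f\,d(Dg)$. It satisfies $\mathcal L(dz/z)=d(Dz/z)$. Therefore $\mathcal L\eta=d(\iota\eta)=0$ for each logarithmic form $\eta\in\ker\iota$. Suppose that the given forms satisfy a relation $\sum_l f_l\eta_l=0$ over $K$. Choose one with the fewest nonzero terms, and scale it so that one coefficient equals $1$. Applying $\mathcal L$ gives the shorter relation $\sum_l(Df_l)\eta_l=0$. Hence $Df_l=0$ for all $l$, and the relation has coefficients in $k$. This is a contradiction.
\end{proof}

\subsection{The Matrix of an Arc}

Fix an equilibrium arc, and put $\omega_i=dp_i/p_i$ and $\omega_{hi}=ds_{hi}/s_{hi}$. From these forms we choose a basis $\mathcal B$ of their $\Q$-linear span. For a vector $\tau=(\tau_1,\dots,\tau_H)$ we set
\[
\eta_{hi}(\tau)=\omega_{hi}-(1-\tau_h)\,\omega_i .
\]

\begin{definition}
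The \emph{matrix of the arc} is the matrix $M(\tau)$ whose row $(h,i)$ lists the coordinates of $\eta_{hi}(\tau)$ in the basis $\mathcal B$.
\end{definition}

The entries of $M(\tau)$ are polynomials of degree at most one in $\tau$. Their coefficients are rational, whatever the weights and endowments are.

\begin{proposition}\label{prop:rank}
Let $M$ be the matrix of an equilibrium arc with elasticities $\sigma\in k^H$. Then
\[
\rank M(\sigma)<\rank M(\tau)
\]
for every $\tau\in\C^H$ with $\re\tau_h\ge1/2$ for all $h$.
\end{proposition}

\begin{proof}
Let $\mathcal V\subseteq\Omega$ be the $K$-linear span of all $\omega_i$ and $\omega_{hi}$. We prove that
\[
\rank M(\sigma)<\dim_K\mathcal V\le\rank M(\tau).
\]

By Lemma~\ref{lem:Ax}(a), the set $\mathcal B$ is linearly independent over $k$. So $\rank M(\sigma)$ is the dimension of the $k$-span of the forms $\eta_{hi}(\sigma)$. These forms lie in $\ker\iota$ by condition 2 of Definition~\ref{def:arc}. By Lemma~\ref{lem:Ax}(b), their $K$-span has dimension $\rank M(\sigma)$ as well. It is a proper subspace of $\mathcal V$, because $\iota(\omega_i)\ne0$ for some $i$ by condition 1. This proves the first inequality.

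For the second inequality, it suffices to show that the forms $\eta_{hi}(\tau)$ span $\mathcal V\otimes_KK(\ii)$. Let $\varphi$ be a $K(\ii)$-linear functional on this space that vanishes on all of them, and put $u_i=\varphi(\omega_i)$. Then $u_1=0$ and $\varphi(\omega_{hi})=(1-\tau_h)u_i$. From \eqref{eq:shares} we compute
\[
d(w_hX_{hi})=w_hX_{hi}\Big(\sum_jY_{hj}\omega_j+\omega_{hi}-\sum_jX_{hj}\omega_{hj}\Big),\qquad
d(w_hY_{hi})=w_hY_{hi}\,\omega_i .
\]
We apply $d$ and then $\varphi$ to \eqref{eq:balance}, and we use \eqref{eq:balance} once more on the right side. The result is
\[
\sum_h w_hX_{hi}\Big((Yu)_h+(1-\tau_h)\big(u_i-(Xu)_h\big)\Big)=\sum_h w_hX_{hi}\,u_i .
\]
This is \eqref{eq:linear}. All $p_i$ and $s_{hi}$ are positive in $K$, so Proposition~\ref{prop:linear} applies. It gives $u=0$, and hence $\varphi=0$.
\end{proof}

\section{Finiteness for All Endowments}\label{sec:finite}

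We now draw consequences from the rationality of $M$. We call $\tau\in\C^H$ a \emph{specialization} of $\sigma\in k^H$ if every polynomial over $\Q$ that vanishes at $\sigma$ also vanishes at $\tau$. Applying this to the minors of $M$ shows that
\begin{equation}\label{eq:special}
\rank M(\tau)\le\rank M(\sigma)\qquad\text{for every specialization $\tau$ of $\sigma$.}
\end{equation}

\begin{theorem}\label{thm:finite}
Suppose that $\sigma\in\R^H_{>0}$ has a specialization $\tau$ with $\re\tau_h\ge1/2$ for all $h$. Then every CES economy with elasticities $\sigma$ has finitely many equilibria. In particular, this holds if $\sigma_1,\dots,\sigma_H$ are algebraically independent over $\Q$.
\end{theorem}

\begin{proof}
Otherwise, Lemma~\ref{lem:arc} gives an equilibrium arc over $\R$, and Proposition~\ref{prop:rank} contradicts \eqref{eq:special}. For the last claim, take $\tau=(1,\dots,1)$.
\end{proof}

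\begin{corollary}\label{cor:common}
Suppose that a CES economy with $N$ goods and common elasticity $\sigma$ has infinitely many equilibria. Then $\sigma$ is algebraic of degree at most $N-1$, and every Galois conjugate of $\sigma$ has real part less than $1/2$.
\end{corollary}

\begin{proof}
Take the arc from Lemma~\ref{lem:arc}. Here $s_{hi}=p_i^{1-\sigma}$ does not depend on $h$, and $p_1=s_{h1}=1$. So for a variable $z$, the matrix $M(z,\dots,z)$ has at most $N-1$ distinct nonzero rows. Its minors are therefore polynomials in $\Q[z]$ of degree at most $N-1$. By Proposition~\ref{prop:rank}, one of them vanishes at $\sigma$ but not at $1$. This proves the first claim. If $\sigma'$ is a conjugate of $\sigma$, then $(\sigma',\dots,\sigma')$ is a specialization of $(\sigma,\dots,\sigma)$. The second claim now follows from Theorem~\ref{thm:finite}.
\end{proof}

\begin{example}
Every CES economy with common elasticity $1/\pi\approx0.318$ has finitely many equilibria, although some have singular ones by Example~\ref{ex:singular}. The same holds for $(3-\sqrt5)/2\approx0.382$, whose conjugate is $(3+\sqrt5)/2$. It also holds if the elasticities $\sigma_h$ are arbitrary positive rational multiples of $\pi$, since we may specialize $\pi$ to a large integer.
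\end{example}

Theorem~\ref{thm:finite} says nothing about rational elasticities below $1/2$. We next show that, in economies of a given size, almost all of them behave like transcendental ones. This is our reason for allowing arbitrary ordered fields in Section~\ref{sec:arcs}.

\begin{theorem}\label{thm:uniform}
Fix $N$ and $H$. Let $I\subset\Q[z_1,\dots,z_H]$ be a prime ideal that has a zero $\tau\in\C^H$ with $\re\tau_h\ge1/2$ for all $h$. Then there is a polynomial $P\in\Q[z_1,\dots,z_H]\setminus I$ with the following property. If $\sigma\in\R^H_{>0}$ is a zero of $I$ and $P(\sigma)\ne0$, then every CES economy with $N$ goods and elasticities $\sigma$ has finitely many equilibria.
\end{theorem}

\begin{proof}
Suppose that no such $P$ exists. Let $P_1,P_2,\dots$ be a list of all polynomials over $\Q$ outside $I$. Since $I$ is prime, the product $P_1\cdots P_n$ is not in $I$. Hence for each $n$ there is an equilibrium arc over $\R$ whose vector of elasticities $\sigma^{(n)}$ is a zero of $I$ but not of $P_1\cdots P_n$.

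Let $k$ be the ultrapower of $\R$ with respect to a nonprincipal ultrafilter on the positive integers. It is an ordered field containing $\R$. The weights, the endowments, the elasticities, and the individual coefficients of the series in our arcs form sequences in $n$, and thus define elements of $k$. After clearing denominators, the identities in Definition~\ref{def:arc} amount to polynomial equations, each in finitely many of these quantities. The other requirements, including Assumption~\ref{ass:connected}, are finite Boolean combinations of sign conditions. All of them pass to the ultrapower. We obtain an equilibrium arc over $k$ with elasticities $\sigma^*\in k^H$.

Each $P_l$ is nonzero at $\sigma^{(n)}$ for all $n\ge l$, so $P_l(\sigma^*)\neq0$. Thus every polynomial over $\Q$ that vanishes at $\sigma^*$ lies in $I$, and $\tau$ is a specialization of $\sigma^*$. Again, Proposition~\ref{prop:rank} contradicts \eqref{eq:special}.
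\end{proof}

For $I=0$, the theorem places the exceptional vectors of elasticities in an algebraic hypersurface. For a common elasticity, it takes the following form. Let $\Sigma(N,H)$ be the set of all $\sigma>0$ for which some CES economy with $N$ goods, $H$ consumers and common elasticity $\sigma$ has infinitely many equilibria.

\begin{corollary}\label{cor:uniform}
The set $\Sigma(N,H)$ is finite. For common elasticities outside this set, the number of equilibria is bounded by a constant that depends only on $N$ and $H$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:uniform} to $I=\langle z_2-z_1,\dots,z_H-z_1\rangle$ and $\tau=(1,\dots,1)$. Then $P(z,\dots,z)$ is a nonzero polynomial that vanishes on $\Sigma(N,H)$.

For fixed $N$ and $H$, the equilibrium sets form a family that is definable in the real exponential field, with the weights, endowments and elasticities as parameters. This structure is o-minimal \cite{Wilkie}. In an o-minimal structure, the finite members of a definable family have bounded size \cite[Chapter 3]{vdD}.
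\end{proof}

\section{Circles of Equilibria}\label{sec:circles}

In this last section, we construct economies with infinitely many equilibria. Both goods and consumers are indexed by $\Z/N\Z$ and placed at the angles $\theta_j=2\pi j/N$. The economy is invariant only under the finite group of rotations. Its prices will form a wave that can nevertheless be rotated by any angle.

\subsection{Circulant Matrices}

Let $\lambda:\Z/N\Z\to\R$ be \emph{even}, that is, $\lambda_{-n}=\lambda_n$. We write $C(\lambda)$ for the real symmetric matrix with entries
\[
C(\lambda)_{hj}=\frac1N\sum_{n=0}^{N-1}\lambda_n\cos n(\theta_h-\theta_j).
\]
The vector $(e^{\ii n\theta_j})_j$ is an eigenvector with eigenvalue $\lambda_n$. In particular, all rows and columns sum to $\lambda_0$. For a trigonometric polynomial $f(\theta)=\sum_n\hat f(n)e^{\ii n\theta}$, let $f_t=(f(t+\theta_j))_j$, and let $\lambda f$ be the trigonometric polynomial with coefficients $\lambda_n\hat f(n)$. Then
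\begin{equation}\label{eq:multiplier}
C(\lambda)\,f_t=(\lambda f)_t\qquad\text{for all } t\in\R .
\end{equation}

We use the even function $\psi$ given by $\psi_n=n(N-n)$ for $0\le n<N$. The following description of its matrix is classical; see \cite{CP}.

\begin{lemma}\label{lem:psi}
For $h\ne j$ we have $C(\psi)_{hj}=-1/\big(2\sin^2\frac{\theta_h-\theta_j}{2}\big)<0$.
\end{lemma}

\begin{proof}
Consider the circulant matrix with these off-diagonal entries and with row sums zero. For $0\le n<N$, its eigenvalue on $(e^{\ii n\theta_j})_j$ is
\[
\sum_{j=1}^{N-1}\frac{1-\cos n\theta_j}{2\sin^2(\theta_j/2)}
=\sum_{j=1}^{N-1}\Big|\sum_{l=0}^{n-1}e^{\ii l\theta_j}\Big|^2=Nn-n^2 .
\]
Hence this matrix equals $C(\psi)$.
\end{proof}

\subsection{The Construction}

\begin{theorem}\label{thm:circle}
Let $\sigma=a/m<1/2$ with positive integers $a$ and $m$, and let $N\ge2m+1$. There are a number $\varepsilon\in(0,1/2)$ and a CES economy with $N$ goods, $N$ consumers, common elasticity $\sigma$, and strictly positive weights and endowments, such that
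\[
p_j(t)=\big(1+2\varepsilon\cos(t+\theta_j)\big)^m
\]
is an equilibrium for every $t\in\R/2\pi\Z$. These equilibria are pairwise distinct.
\end{theorem}

\begin{proof}
Put $b=m-a$ and $\ell(\theta)=1+2\varepsilon\cos\theta$. Consider the even trigonometric polynomials
\[
p=\ell^m,\qquad y=\ell^a=p^{\sigma},\qquad s=\ell^b=p^{1-\sigma}.
\]
For small $\delta>0$, let $\alpha_n=1-\delta\psi_n$. Then all $\alpha_n$ are positive, and the matrix $A=C(\alpha)$ has positive entries by Lemma~\ref{lem:psi}. Its rows will be the weights. Define $q$ by $\hat q(n)=\hat y(n)/\alpha_n$, and set
\[
w=q\cdot(\alpha s).
\]
This is an even trigonometric polynomial of degree at most $m$. Since $\hat p(n)>0$ for $|n|\le m$ and $N>2m$, we can define an even function $\lambda$ on $\Z/N\Z$ by
\[
\lambda_n=\frac{\hat w(n)}{\hat p(n)}\quad\text{for }|n|\le m,\qquad
\lambda_n=1-\delta(1-2\sigma)\psi_n\quad\text{for the other residues.}
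\]
The rows of $E=C(\lambda)$ will be the endowments. We have
\[
\hat w(0)=\sum_n\frac{\hat y(n)}{\alpha_n}\,\alpha_{-n}\hat s(-n)=\hat p(0).
\]
So $\lambda_0=1$, and the total supply of each good is one.

We first check that markets clear at the prices $p_t$. By \eqref{eq:multiplier}, the vector of wealths is $Ep_t=w_t$, and the vector of denominators in \eqref{eq:market} is $As_t=(\alpha s)_t$. Their entrywise quotient is $q_t$. Since $A$ is symmetric and $\alpha q=y$, the total demand for good $j$ is
\[
\sum_h\frac{A_{hj}\,q(t+\theta_h)}{y(t+\theta_j)}=\frac{(\alpha q)(t+\theta_j)}{y(t+\theta_j)}=1 .
\]

It remains to choose $\delta$ and $\varepsilon$ so that $E$ has positive entries. Fix $\delta$ and let $\varepsilon\to0$. For every positive integer $r$, the $n$-th Fourier coefficient of $\ell^r$ is $\varepsilon^{|n|}\big(\binom{r}{|n|}+O(\varepsilon^2)\big)$. Let $0\le n\le m$. In the sum $\hat w(n)=\sum_l\hat q(l)\,\alpha_{n-l}\hat s(n-l)$, the terms with $l<0$ or $l>n$ are $O(\varepsilon^{n+2})$. Therefore
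\[
\lim_{\varepsilon\to0}\lambda_n=\sum_{l=0}^n\pi_l\,\frac{\alpha_{n-l}}{\alpha_l},\qquad\text{where }\;
\pi_l=\binom al\binom b{n-l}\Big/\binom mn .
\]
The numbers $\pi_l$ form a hypergeometric distribution, so $\sum_l\pi_l=1$ and $\sum_l l\pi_l=\sigma n$. Moreover,
\[
\frac{\alpha_{n-l}}{\alpha_l}=1-\delta(\psi_{n-l}-\psi_l)+O(\delta^2)=1-\delta(N-n)(n-2l)+O(\delta^2).
\]
Averaging over $l$ gives $\lim_{\varepsilon\to0}\lambda_n=1-\delta(1-2\sigma)\psi_n+O(\delta^2)$. By evenness and by the definition of $\lambda$, this holds for all residues $n$. Hence
\[
\lim_{\varepsilon\to0}E=\mathrm{Id}-\delta(1-2\sigma)\,C(\psi)+O(\delta^2).
\]
Since $\sigma<1/2$, Lemma~\ref{lem:psi} shows that this limit has positive entries for all small $\delta>0$. We fix such a $\delta$. Then $E$ has positive entries for all small $\varepsilon>0$.

Finally, $\sum_jp_j(t)=N\hat p(0)$ and $\sum_jp_j(t)e^{-\ii\theta_j}=N\hat p(1)e^{\ii t}$. Thus the ray through $p_t$ determines $t$ modulo $2\pi$.
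\end{proof}

\begin{example}\label{ex:seven}
Let $\sigma=1/3$ and $N=7$, and take $\delta=1/30$ and $\varepsilon=1/10$. Then
\[
q=1+\tfrac14\cos\theta,\qquad \alpha s=\tfrac{51}{50}+\tfrac{8}{25}\cos\theta+\tfrac1{75}\cos2\theta ,
\]
and the eigenvalues of $A$ and $E$ are
\[
(\alpha_0,\dots,\alpha_3)=\big(1,\tfrac45,\tfrac23,\tfrac35\big),\qquad
(\lambda_0,\dots,\lambda_3)=\big(1,\tfrac{865}{909},\tfrac89,\tfrac56\big).
\]
The entries depend on the cyclic distance between consumer and good. To four decimals, they are
\[
\begin{array}{c|cccc}
\text{distance}&0&1&2&3\\\hline
\text{weight}&0.7333&0.0885&0.0273&0.0175\\
\text{endowment}&0.9068&0.0413&0.0020&0.0033
\end{array}
\]
All seven markets clear at the prices $p_j=\big(5+\cos(t+2\pi j/7)\big)^3$, for every $t$.
\end{example}

\begin{corollary}\label{cor:rational}
Let $\sigma>0$ be rational. If $\sigma\ge1/2$, then every CES economy with common elasticity $\sigma$ has finitely many equilibria. If $\sigma<1/2$, then for every $d$ there is such an economy, with strictly positive weights and endowments, whose equilibrium set contains a $d$-dimensional torus.
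\end{corollary}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:finite}. For the second, take $A$ and $E$ from Theorem~\ref{thm:circle}, and use the Kronecker powers $A^{\otimes d}$ and $E^{\otimes d}$ as weights and endowments. At the prices $p_{t_1}\otimes\dots\otimes p_{t_d}$, every term of \eqref{eq:market} is the product of the corresponding terms for the $d$ factors. Hence all markets clear. The ray through this price vector determines the ray through each factor, and thus $(t_1,\dots,t_d)\in(\R/2\pi\Z)^d$.
\end{proof}

The finite set $\Sigma(N,N)$ thus contains every fraction in $(0,1/2)$ with denominator less than $N/2$. By Corollary~\ref{cor:uniform}, the size of the economy has to grow with the denominator. The elasticities that admit a continuum and those that do not are both dense in $(0,1/2)$.

Corollaries~\ref{cor:common} and~\ref{cor:rational} leave one class of common elasticities undecided: the algebraic irrationals whose conjugates all have real part less than $1/2$, such as $\sqrt2-1$. For these, we have proved finiteness when the number of goods is at most the degree of $\sigma$, and with finitely many exceptions for each size. The construction above needs $p^\sigma$ and $p^{1-\sigma}$ to be trigonometric polynomials, and we expect that it has no irrational analog.

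\begin{conjecture}\label{conj:irrational}
Every CES economy with a common irrational elasticity has finitely many equilibria.
\end{conjecture}

\end{document}
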